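\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Div}{\operatorname{Div}}

\begin{document}

\title[Martin's Conjecture and Cohen Forcing]{Martin's Conjecture for Borel Functions that Commute with Cohen Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borel case of Martin's Conjecture predicts that a Borel function on the Turing degrees is, on a cone, either constant or a transfinite iterate of the jump. All of these functions commute with the addition of a Cohen real. We prove the converse: a Borel Turing invariant function with this property is constant or an iterate of the jump on a cone. Neither uniformity nor preservation of order is assumed. Under the Axiom of Determinacy, the same property yields the first part of the conjecture for arbitrary invariant functions. We do not decide whether every Borel invariant function has the property. Our theorem shows that this question about Baire category is equivalent to the Borel case of the conjecture.
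\end{abstract}

\maketitle

\section{Introduction}

The Turing degrees are a complicated structure, yet the only known ways to pass canonically from a degree to a larger one are the jump and its generalizations. Martin proposed that this is a theorem about definable functions. A function $f\colon 2^\omega\to 2^\omega$ is \emph{invariant} if $x\equiv_T y$ implies $f(x)\equiv_T f(y)$. Invariant functions are compared on \emph{cones}, the sets of the form $\{x\mid x\geq_T z\}$, and $f$ is \emph{constant on a cone} if its values on some cone lie in one degree. A set is \emph{cofinal} if it meets every cone. The following result makes the comparison useful.

\begin{theorem}[Martin \cite{Martin68,Martin75}]\label{thm:cone}
A cofinal Borel set that is closed under Turing equivalence contains a cone. Under the Axiom of Determinacy ($AD$), the set need not be Borel.
\end{theorem}

Martin's Conjecture, which is stated under $AD$, has two parts. Part~1 says that an invariant function is constant on a cone or satisfies $f(x)\geq_T x$ on a cone. Part~2 says that the functions of the second kind are prewellordered, with successor given by the jump; see \cite{MSS}. For Borel functions it is natural to ask for an explicit list.

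\begin{conjecture}[Borel Martin's Conjecture]\label{conj:borel}
If $f$ is Borel and invariant, then $f$ is constant on a cone or there is $\alpha<\omega_1$ such that $f(x)\equiv_T x^{(\alpha)}$ on a cone.
\end{conjecture}

The classical partial results assume control over the values of $f$ at all pairs of equivalent, or all pairs of comparable, reals. Steel \cite{Steel82} and Slaman and Steel \cite{SS} proved both parts for uniformly invariant functions. For order-preserving functions, Conjecture~\ref{conj:borel} follows from the work of Slaman and Steel \cite{SS} and of Lutz and Siskind \cite{LS}.

Recent progress, beginning with Steifer's proof that Turing equivalence is not universal \cite{Steifer}, comes from comparing $f(x)$ with the value of $f$ at a \emph{typical} extension of $x$.

\begin{theorem}[Kjos-Hanssen; see {\cite[Theorem 1.5]{Liu}}]\label{thm:KH}
Let $f$ be Borel and invariant. Either $f(x)\geq_T x$ on a cone, or for every $x$ in some cone we have $f(x\oplus r)\equiv_T f(x)$ for Lebesgue almost every $r$.
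\end{theorem}

This theorem does not show that $f$ is constant in the second case, and it does not address Part~2. We show that the corresponding information about Baire category is enough for the whole classification.

\begin{definition}
An invariant function $f$ is \emph{stable at $x$} if
\[f(x\oplus g)\oplus g\equiv_T f(x)\oplus g\]
for comeager many $g\in 2^\omega$. It is \emph{stable} if it is stable at every $x$ in some cone.
\end{definition}

For the jump, stability is the familiar fact that generic reals are generalized low.

\begin{mainthm}
Let $f$ be Borel and invariant. The following are equivalent.
\begin{enumerate}[(a)]
\item $f$ is constant on a cone, or there is $\alpha<\omega_1$ such that $f(x)\equiv_T x^{(\alpha)}$ on a cone.
\item For a cofinal set of $x$ there is a real $c$ such that either $f(x\oplus g)\equiv_T c$ for comeager many $g$, or $f(x\oplus g)\equiv_T c\oplus g$ for comeager many $g$.
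\item $f$ is stable.
\end{enumerate}
\end{mainthm}

This falls short of Conjecture~\ref{conj:borel}, because we do not prove that every Borel invariant function is stable. It does show that nothing else is missing. The proof for order-preserving functions in \cite{SS} cannot simply be repeated: it compares $f(x)$ with the value of $f$ at a real supplied by a Posner--Robinson theorem, and stability says nothing about such reals.

In Section~\ref{sec:unif} we turn stability into uniformity. On an open piece of a suitable Polish space, a stable function is uniformly invariant under a rich family of moves, and it computes its own modulus of continuity. The argument is a computable version of the local orbit argument from Hjorth's theory of turbulence \cite{Hjorth}. Fixing reductions on an open set of generic pairs, and then varying the pair within that set, also appears in recent work on automorphisms of degree structures \cite{OpenAI,KH}.

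Section~\ref{sec:enum} applies this to generic enumerations of a countable set of reals, as in Friedman's Borel diagonalization theorem \cite{Friedman}. We obtain Part~1 for stable functions, also under $AD$ (Theorem~\ref{thm:part1}), and the limit step of the classification. The successor step is in Section~\ref{sec:succ}, where the enumeration is hidden behind $\alpha$ jumps by a variant of Steel's tagged trees \cite{Steel78}. To extract information from uniformity we use the switching argument of Lachlan \cite{Lachlan} and Bard \cite{Bard}. In the successor step only positive information is available, so the switch enumerates the complement of a halting problem, as it does in Nakid Cordero's version for the enumeration degrees \cite{Nakid}. Section~\ref{sec:class} assembles the pieces.

We work in $ZFC$, except that statements under $AD$ are proved in $ZF+DC+AD$.

\section{Jumps and Baire Category}\label{sec:prelim}

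A \emph{real} is an element of $2^\omega$, and $+$ is bitwise addition modulo $2$. We say that a property holds for \emph{generic} points of a space if it holds on a comeager set. We refer to \cite{Kechris} for the Kuratowski--Ulam theorem and other basic facts about category.

Iterated jumps are taken along a presentation of a countable ordinal. We always work above a real that computes the presentation, its successor and limit structure, and cofinal sequences for its limit points. At a limit, $x^{(\lambda)}=\bigoplus_{\beta<\lambda}x^{(\beta)}$. On a cone, the resulting degrees do not depend on the presentation. From $\beta$ and a reduction of $y$ to $x$ one can effectively find a reduction of $y^{(\beta)}$ to $x^{(\beta)}$. We need two more classical facts.

\begin{proposition}\label{prop:classical}
\leavevmode
\begin{enumerate}[(a)]
\item For every Borel $f\colon 2^\omega\to2^\omega$ there is $\gamma<\omega_1$ such that $f(x)\leq_T x^{(\gamma)}$ on a cone.
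\item \textup{(See \cite{MacIntyre}.)} Let $\alpha<\omega_1$. For all $x$ in some cone, $(x\oplus g)^{(\alpha)}\equiv_T x^{(\alpha)}\oplus g$ for generic $g$.
\end{enumerate}
\end{proposition}

The only case of Martin's Conjecture that we use is the regressive one.

\begin{theorem}[Slaman and Steel \cite{SS}; see also {\cite[Corollary 1.10]{Liu}}]\label{thm:regressive}
Let $f$ be invariant, and assume that $f$ is Borel or that $AD$ holds. If $f(x)<_T x$ on a cone, then $f$ is constant on a cone.
\end{theorem}

Our spaces will be built from a countable set $S$ of reals. We need $S$ to contain certain reals that describe the generic behaviour of $f$ on the space built from $S$ itself. Elementary submodels take care of this circularity.

\begin{lemma}\label{lem:reflect}
Let $D$ be a discrete space and let $X\subseteq D^\omega$ be closed. Let $M$ be a countable elementary submodel of a sufficiently large $H_\theta$ with $D,X\in M$, and put $X_M=X\cap M^\omega$. If $B\in M$ is a Borel subset of $X$, then $B$ is meager in $X$ if and only if $B\cap X_M$ is meager in $X_M$.
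\end{lemma}

\begin{proof}
There are an open set $O$ and dense open sets $O_n$ such that $B$ and $O$ agree on $\bigcap_nO_n$. By elementarity we may take $O$ and $(O_n)_n$ in $M$. Note that $X\cap M\subseteq X_M$. A cylinder of $X$ that meets $X_M$ belongs to $M$, so it meets each $O_n$ in a point of $M$. Hence $O_n\cap X_M$ is dense in $X_M$. Likewise, $O$ meets $X_M$ if it is nonempty. Both spaces are completely metrizable, so each side of the equivalence says that $O$ is empty.
\end{proof}

In particular, if $(B_n)_n\in M$ is a sequence of Borel sets, then the real $\{n\mid B_n\cap X_M\text{ is meager in }X_M\}$ belongs to $M$.

\section{Uniformity from Stability}\label{sec:unif}

Invariance gives a reduction for each computable change of the oracle, with no control over its index. Stability lets us treat continuum many changes at once, by using a Cohen real as the list of instructions. The next definition collects what this requires.

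\begin{definition}
Let $z$ be a real. A \emph{$z$-frame} consists of a subgroup $A$ of $(2^\omega,+)$ with a Polish group topology, subgroups $A=A_0\supseteq A_1\supseteq\cdots$, and maps $t_{d,i}\colon A\to A_d$ for $d,i\in\N$, called the \emph{terms of depth $d$}, such that:
\begin{enumerate}[label=(F\arabic*)]
\item The $A_d$ are open and form a neighbourhood basis at $0$, and every element of $A_d$ begins with $d$ zeros.
\item The terms are continuous, and one algorithm computes $t_{d,i}(a)$ from $z\oplus a$, $d$ and $i$.
\item\label{F3} For generic $a\in A$ and every $d$, the set $\{t_{d,i}(a)\mid i\in\N\}$ generates a dense subgroup of $A_d$.
\end{enumerate}
\end{definition}

Given a frame, let $Y=A\times A$ and $Y_d=A_d\times A_d$. We identify $G=(G_0,G_1)\in Y$ with the real $G_0\oplus G_1$, and we call $G_0$ and $G_1$ its two \emph{sides}. The \emph{moves of depth $d$} are the maps
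\[(G_0,G_1)\mapsto(G_0+t_{d,i}(G_1),\,G_1)\qquad\text{and}\qquad(G_0,G_1)\mapsto(G_0,\,G_1+t_{d,i}(G_0)).\]
Each is a homeomorphism, is its own inverse, and preserves every coset of $Y_d$. A \emph{$d$-word} is a finite composition of moves of depth at least $d$.

From now on, when $f$ and $z$ are understood, we write
\[F(G)=f(z\oplus G).\]

\begin{lemma}\label{lem:unif}
Let $f$ be invariant and stable at every $x\geq_T z$, and assume that $f$ is Borel or that $AD$ holds. For every $z$-frame there are $k\in\N$, a coset $P$ of $Y_k$, and a set $C$, comeager in $P$ and closed under $k$-words, with the following properties.
\begin{enumerate}[(a)]
\item\label{u:dense} $F\res C$ is continuous. For $G\in C$ and $u\geq k$, the images of $G$ under $u$-words are dense in $G+Y_u$.
\item\label{u:unif} One algorithm computes $F(wG)$ from $F(G)$ and $w$, for all $G\in C$ and all $k$-words $w$.
\item\label{u:mod} One algorithm computes from $F(G)$ and $m$, for all $G\in C$, a number $u(G,m)\geq k$ such that $F(\cdot)(m)$ is constant on $C\cap(G+Y_{u(G,m)})$.
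\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of finite subsets of $\N$ under symmetric difference. The space $\Gamma^\omega$ is computably homeomorphic to a comeager subset of $2^\omega$, so we may use it in the definition of stability. For $g\in\Gamma^\omega$, put
\[T_g(G_0,G_1)=\Bigl(G_0+\sum_{d}\sum_{i\in g(d)}t_{d,i}(G_1),\;G_1\Bigr).\]
The $d$th summand lies in $A_d$. So the series converges, $T_gG$ is continuous in $(G,g)$, and $T_gG\leq_T z\oplus G\oplus g$. Since $T_gT_h=T_{g+h}$, each $T_g$ is its own inverse. Therefore
\begin{equation}\label{eq:same}
z\oplus G\oplus g\equiv_T z\oplus T_gG\oplus g.
\end{equation}

By stability and Kuratowski--Ulam, $f(z\oplus G\oplus g)\oplus g\equiv_T F(G)\oplus g$ for generic pairs $(G,g)$. The map $(G,g)\mapsto(T_gG,g)$ is a homeomorphism, so for generic pairs the same holds with $T_gG$ in place of $G$. By \eqref{eq:same} and invariance, generic pairs satisfy $F(G)\oplus g\equiv_T F(T_gG)\oplus g$. There are only countably many pairs of functionals. Hence, inside any nonempty open subset of $Y$, we can find a coset $P$ of some $Y_k$, together with $\sigma\in\Gamma^k$ and functionals $\Phi,\Psi$, such that
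\begin{equation}\label{eq:fixed}
F(T_gG)=\Phi(F(G)\oplus g)\qquad\text{and}\qquad F(G)=\Psi(F(T_gG)\oplus g)
\end{equation}
for generic $(G,g)\in P\times[\sigma]$. Call $G\in P$ \emph{good} if \eqref{eq:fixed} holds for generic $g\in[\sigma]$. Generic points of $P$ are good.

Let $h\in\Gamma^\omega$ have finite support and vanish below $k$, and suppose that $G$ and $T_hG$ are good. Translation by $h$ is a homeomorphism of $[\sigma]$, and $T_{g+h}(T_hG)=T_gG$. So for generic $g\in[\sigma]$,
\begin{equation}\label{eq:back}
F(T_hG)=\Psi\bigl(\Phi(F(G)\oplus g)\oplus(g+h)\bigr).
\end{equation}
Define $\Theta(y\oplus h)(m)$ as follows: search for a finite $\tau\supseteq\sigma$ such that $\Psi(\Phi(y\oplus g)\oplus(g+h))(m)$ converges when the queries to $g$ are answered by $\tau$, and return that value. Every $[\tau]\subseteq[\sigma]$ contains a $g$ satisfying \eqref{eq:back}. It follows that
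\[\Theta(F(G)\oplus h)=F(T_hG).\]
Observe that $\Theta$ reads $h$ as an oracle and is not told the size of its support.

Now repeat the argument inside $P$ with the sides exchanged. This gives maps $T'_h$ and a functional $\Theta'$. It replaces $P$ by a smaller coset and $k$ by a larger number, which does not affect what we have proved. Let $C$ consist of those $G\in P$ such that every image of $G$ under a $k$-word is good in both senses, has both sides as in \ref{F3}, and lies in a fixed comeager set on which $F$ is continuous. Then $C$ is comeager in $P$ and closed under $k$-words.

Every move of depth at least $k$ is some $T_h$ or $T'_h$, so \ref{u:unif} follows by composing $\Theta$ and $\Theta'$. Next, let $G\in C$ and $u\geq k$. Applying \ref{F3} first to the second side of $G$ and then to the first side of $T_hG$, we see that
\begin{equation}\label{eq:dense}
\{T'_{h'}T_hG\mid h,h'\text{ have finite support and vanish below }u\}\text{ is dense in }G+Y_u.
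\end{equation}
This proves \ref{u:dense}.

For \ref{u:mod}, run the computation $\Theta'(\Theta(F(G)\oplus0)\oplus0)(m)$, which returns $F(G)(m)$. Let $u=u(G,m)\geq k$ be least above all positions at which either copy of $0\in\Gamma^\omega$ is queried. If $h$ and $h'$ have finite support and vanish below $u$, the same computation shows that $F(T'_{h'}T_hG)(m)=F(G)(m)$. By \eqref{eq:dense} and continuity, $F(\cdot)(m)$ is constant on $C\cap(G+Y_u)$.
\end{proof}

The number $u(G,m)$ depends on the point $G$. In the successor step we will need a property that depends only on a coset. Keep the notation of the lemma and let $u\geq k$. A coset $U\subseteq P$ of $Y_u$ is \emph{certified for $(m,v)$} if some $G\in C\cap U$ has $F(G)(m)=v$ and $u(G,m)\leq u$.

\begin{lemma}\label{lem:cert}
If $U$ is certified for $(m,v)$, then $F(\cdot)(m)=v$ throughout $C\cap U$. For fixed $G\in C$, $u\geq k$, $m$ and $v$, the set of $k$-words $w$ such that $wG+Y_u$ is certified for $(m,v)$ is c.e.\ in $F(G)$.
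\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:unif}\ref{u:mod}. The points witnessing that a coset is certified form a relatively open subset of $C$, because $F\res C$ is continuous and $u(G,m)$ is computed from $F(G)$. By density, $wG+Y_u$ is certified if and only if $w'wG$ is a witness for some $u$-word $w'$. We can search for $w'$ using Lemma~\ref{lem:unif}\ref{u:unif} and \ref{u:mod}.
\end{proof}

\section{Generic Enumerations}\label{sec:enum}

Let $S$ be a countable subgroup of $2^\omega$ containing $z$, with the discrete topology. The \emph{plain frame} over $S$ has $A=S^\omega$. We identify $a\in A$ with the join of its \emph{columns} $a(n)$, using a pairing function with $\langle n,l\rangle\geq n$. The subgroup $A_d$ consists of the sequences whose first $d$ columns are zero. A term of depth $d$ vanishes outside a single column $n\geq d$, where its value is either $a(i)$ or $a(i)(l)\cdot a(i')$, for fixed $i,i',l$. A generic $a$ lists all of $S$, so \ref{F3} holds.

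Call $G\in Y$ \emph{rich} if for every $y\in S$ there are infinitely many $n$ with $G_0(n)=G_1(n)=y$. Generic points are rich, and a rich point computes each element of $S$.

When $f$ is Borel we take $S=2^\omega\cap M$, where $M$ is a countable elementary submodel containing $f$, $z$ and any presentation of an ordinal under discussion. Then $Y=X_M$ for $X=(2^\omega\times2^\omega)^\omega$, and the cosets of $Y_u$ are the cylinders of length $u$. The definitions of $F$ and of the jumps make sense on all of $X$, so Lemma~\ref{lem:reflect} applies to them.

\begin{theorem}\label{thm:part1}
Let $f$ be invariant and stable, and assume that $f$ is Borel or that $AD$ holds. Then $f$ is constant on a cone or $f(x)\geq_T x$ on a cone.
\end{theorem}

\begin{proof}
Fix any $z$ above which $f$ is stable. We will find $x\geq_T z$ that is Turing comparable with $f(x)$. This suffices: one of the sets $\{x\mid f(x)\geq_T x\}$ and $\{x\mid f(x)<_T x\}$ is then cofinal, and Theorems~\ref{thm:cone} and~\ref{thm:regressive} finish the proof.

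We first find $S$ with the following closure property: every real $y$ such that $F^{-1}(y)$ is nonmeager in the plain frame over $S$ belongs to $S$. If $f$ is Borel, take $S=2^\omega\cap M$. Indeed, $F^{-1}(y)$ is comeager in some cylinder $U$, and $y(m)=1$ exactly when $\{G\in U\mid F(G)(m)=0\}$ is meager. So $y\in M$ by Lemma~\ref{lem:reflect}.

Under $AD$, note that for each countable $S$ there are only countably many such $y$. Start with the group generated by $z$, adjoin these reals at successor stages, and take unions at countable limit stages. Under $AD$, a wellordered union of countable sets of reals is countable: otherwise it contains a perfect set, which would be a wellordered union of relatively meager sets and hence meager in itself. So the iteration stops at a countable stage, giving the required $S$.

Apply Lemma~\ref{lem:unif} to the plain frame over $S$, and fix a rich $G\in C$. If $F$ is constant on $C$, then $F(G)\in S$, so $F(G)\leq_T z\oplus G$.

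Otherwise, choose $G^*\in C$ and $m$ with $F(G^*)(m)\neq F(G)(m)$. Let $u\geq k$ be so large that $F(\cdot)(m)$ is constant on $C\cap(G+Y_u)$ and on $C\cap(G^*+Y_u)$. The reals $\delta_{\varepsilon,n}=G_\varepsilon(n)+G^*_\varepsilon(n)$, for $\varepsilon<2$ and $n<u$, lie in $S$ and are zero when $n<k$. By richness, fix distinct columns beyond $u$ that hold these reals on both sides, and one more column $s\geq u$ that is zero on both sides.

To compute a bit $G_\varepsilon(i)(l)$, form the following $k$-word $w$. Two moves copy $G_\varepsilon(i)$ into column $s$, first on the opposite side and then on side $\varepsilon$. After that, for each side $\varepsilon'$ and each $k\leq n<u$, one move adds to column $n$ the product of $\delta_{\varepsilon',n}$ with the $l$th bit of column $s$. Then $wG\in G+Y_u$ if the bit is $0$, and $wG\in G^*+Y_u$ if it is $1$. So $F(wG)(m)$ reveals the bit. By Lemma~\ref{lem:unif}\ref{u:unif}, $z\oplus G\equiv_T G\leq_T F(G)$.
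\end{proof}

The same frame handles limit ordinals. The idea is that countably many reductions can be listed by one real, and a rich point computes that real. We write $J^\beta(G)=(z\oplus G)^{(\beta)}$.

\begin{proposition}\label{prop:limit}
Let $f$ be Borel, invariant and stable, and let $\lambda$ be a countable limit ordinal. If for each $\beta<\lambda$ we have $f(x)\geq_T x^{(\beta)}$ on a cone, then $f(x)\geq_T x^{(\lambda)}$ on a cone.
\end{proposition}

\begin{proof}
Let $z$ be any real that presents $\lambda$ and above which all the hypotheses hold. Apply Lemma~\ref{lem:unif} to the plain frame over $S=2^\omega\cap M$. For each $\beta<\lambda$ there are a cylinder $P_\beta\subseteq P$ and an index $e_\beta$ such that
\[B_\beta=\{G\in P_\beta\mid \Phi_{e_\beta}(F(G))\neq J^\beta(G)\}\]
is meager. By Lemma~\ref{lem:reflect} and elementarity, the sequence $(P_\beta,e_\beta)_{\beta<\lambda}$ can be chosen in $M$. It is then coded by a real $c\in S$.

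Take a rich $G\in C$ none of whose images under $k$-words lies in any $B_\beta$. Since $c\leq_T G$ and $J^1(G)\leq_T F(G)$, the real $F(G)$ decides whether $wG\in P_\beta$, uniformly in $w$ and $\beta$. Given $\beta$, search for a $k$-word $w$ with $wG\in P_\beta$; one exists by density. From $F(G)$ compute $F(wG)$, and then $J^\beta(wG)$ by means of $e_\beta$. Reversing $w$ gives a reduction of $z\oplus G$ to $z\oplus wG$, so we obtain $J^\beta(G)$. The procedure is uniform in $\beta$, and hence $J^\lambda(G)\leq_T F(G)$. As $z$ was arbitrarily large, Theorem~\ref{thm:cone} applies.
\end{proof}

\section{The Successor Step}\label{sec:succ}

This section is devoted to the following dichotomy.

\begin{theorem}\label{thm:succ}
Let $f$ be Borel, invariant and stable, and let $\alpha<\omega_1$. If $f(x)\geq_T x^{(\alpha)}$ on a cone, then $f(x)\equiv_T x^{(\alpha)}$ on a cone or $f(x)\geq_T x^{(\alpha+1)}$ on a cone.
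\end{theorem}

We build a frame whose generic points reveal an enumeration of $S$ after $\alpha$ jumps. Each bit of the enumeration is stored as an iterated limit. Boolean operations commute with limits, so the terms can compute with these bits without being able to read them.

\subsection{A frame of tagged trees}

Fix $f$ and $\alpha$ as in the theorem. Let $z$ be any real that presents $\alpha+2$ and above which the hypotheses hold. Let $S=2^\omega\cap M$, where $M$ is as before and also contains the objects fixed in the next two paragraphs.

For $\gamma\leq\alpha$, put $\gamma[i]=\gamma$ if $\gamma$ is zero or a successor. If $\gamma$ is a limit, let $(\gamma[i])_i$ be an increasing sequence of successor ordinals cofinal in $\gamma$, chosen computably in $z$. Let $\mathcal T_0$ be a single node, of \emph{level} $0$. Let $\mathcal T_{\gamma+1}$ have a root of level $\gamma+1$ whose $i$th child is the root of a copy of $\mathcal T_{\gamma[i]}$.

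Put $L(n,j)=(j+1)^{n+1}$. Consider the forest that has one copy of $\mathcal T_{\alpha[j]}$ for each triple $(n,j,l)$ with $l<L(n,j)$. This tree is said to lie in \emph{column} $n$ and \emph{layer} $j$. For every $\beta<\alpha$:
\begin{equation}\label{eq:finite}
\begin{gathered}
\text{each column has only finitely many roots of level at most $\beta$, and}\\
\text{each node of level above $\beta+1$ has only finitely many children of level at most $\beta$.}
\end{gathered}
\end{equation}
Enumerate the nodes $z$-computably as $\nu_0,\nu_1,\dots$, so that parents precede their children and $\nu_p$ lies in a column $n\leq p$.

Let $A$ be the set of assignments $a$ of values in $\{0,1\}$ to the nodes such that:
\begin{itemize}
\item every node that is not a leaf has the same value as all but finitely many of its children;
\item for each $n$ there is a real $H_a(n)\in S$ such that the root of each tree $(n,j,l)$ has value $H_a(n)(l)$.
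\end{itemize}
The \emph{tag} of a leaf is its value. The tag of any other node is the eventually constant sequence of the values of its children. A tag is a finite object, and it determines the value of its node.

The map $a\mapsto(H_a(p),\text{tag of }\nu_p)_{p\in\N}$ identifies $A$ with a closed subgroup of a product of countable discrete groups. We give $A$ this topology, and let $A_d$ consist of the elements whose first $d$ entries vanish. As a real, $a$ is the sequence whose $p$th bit is the value of $\nu_p$ if $\nu_p$ is a leaf, and $0$ otherwise. The trees are wellfounded, so this real determines $a$.

There are two kinds of terms of depth $d$.

\emph{Constants.} If $\mu$ is a child of $\nu_p$ and $p\geq d$, let $\kappa_\mu$ have value $1$ at $\mu$ and all its descendants, and $0$ elsewhere.

\emph{Computations.} These are specified by a column $n\geq d$, a number $r$, and a primitive recursive function $\theta$ with values in $\{0,1\}$. For each $l$, let $j_l$ be least with $l<L(n,j_l)$. The term vanishes outside column $n$, and in column $n$ it stores the real
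\begin{equation}\label{eq:term}
l\mapsto\theta\bigl(l,\;H_a(0)\res L(0,j_l),\;\dots,\;H_a(r)\res L(r,j_l)\bigr).
\end{equation}
Precisely, its value at a node $\nu$ of the tree $(n,j,l)$ is obtained from \eqref{eq:term} by replacing each bit $H_a(i)(l')$ with the value of $a$ at the copy of $\nu$ in the tree $(i,j,l')$. Those trees exist because $j\geq j_l$.

A Boolean function of finitely many eventually constant sequences is eventually constant, with the expected limit. Also, $S$ is a Turing ideal. So a computation takes values in $A$, and in fact in $A_d$, since the first $d$ nodes lie in columns below $d$. Each tag of the output depends on finitely many tags of the input, and each leaf on finitely many leaves. Thus the terms are continuous and uniformly $z$-computable.

We record how much a computation may read when it produces bit $l$ of column $n$:
\begin{equation}\label{eq:use}
\begin{gathered}
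\text{the first $j_l+1$ bits of any column, the first $l+1$ bits of a column $i\geq n$,}\\
\text{and the first $(l+1)^2$ bits of a column $i\geq 2n+1$.}
\end{gathered}
\end{equation}
In particular, it can copy $H_a(i)$ into column $n$ whenever $i\geq n$.

\begin{lemma}
These data form a $z$-frame.
\end{lemma}

\begin{proof}
Only \ref{F3} remains. For generic $a$, each element of $S$ is $H_a(i)$ for infinitely many $i$. Let $b\in A_d$ and $d'>d$. We bring $b$ into $A_{d'}$ by adding terms of depth $d$ evaluated at $a$.

Adding copies, we first arrange that $H_b(n)=0$ for all $n<d'$. We then clear the tags of $\nu_d,\dots,\nu_{d'-1}$ in order. When we reach $\nu_p$ its value is $0$, because it is a root in a column below $d'$ or its parent has tag zero. If it is a leaf, there is nothing to do. Otherwise, add $\kappa_\mu$ for each of its finitely many children $\mu$ of value $1$. This clears the tag of $\nu_p$, and it changes no earlier tag and no $H_b(n)$.
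\end{proof}

As in Section~\ref{sec:enum}, $Y=X_M$, where $X$ is defined in the same way with $2^\omega$ in place of $S$. For $G\in Y$, write $H_\varepsilon(n)$ for $H_{G_\varepsilon}(n)$, and $H\res r$ for the join of the $H_\varepsilon(n)$ with $\varepsilon<2$ and $n<r$. A coset of $Y_u$ is a cylinder, given by $H\res u$ and the tags of the first $u$ nodes on each side. Richness is defined as before, in terms of the reals $H_\varepsilon(n)$.

Let $N(G)$ be the sequence of all tags of $G$. Say that a set is \emph{$\beta$-open} if it is a union of sets that prescribe the tags of finitely many nodes of level at most $\beta$. The next lemma is our version of retagging.

\begin{lemma}\label{lem:retag}
Let $\beta<\alpha$, $G\in Y$ and $u\in\N$. There is a $(\beta+1)$-open set $V\ni G$ such that every $\beta$-open set that meets $V$ also meets $G+Y_u$.
\end{lemma}

\begin{proof}
Let $V$ consist of the points that agree with $G$, on both sides, about the tags of:
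\begin{enumerate}[(i)]
\item those of the first $u$ nodes that have level at most $\beta+1$;
\item the children of level at most $\beta$ of the remaining first $u$ nodes;
\item the roots of level at most $\beta$ in columns below $u$.
\end{enumerate}
By \eqref{eq:finite}, these are finitely many nodes.

Let $G'\in V$ and let $E$ be a finite set of nodes of level at most $\beta$. We need $G''\in G+Y_u$ with the same tags as $G'$ on $E$. For each node of $E$ in a column below $u$, take its highest ancestor of level at most $\beta$, possibly the node itself. Let $E'$ be the set of these ancestors. Define $G''$ to agree with $G'$ in all columns $n\geq u$ and on the subtrees rooted in $E'$, and with $G$ elsewhere.

A node that keeps its value from $G$ has only finitely many children changed. A root in $E'$ keeps its value by (iii). So $G''\in Y$, and it has the same $H\res u$ as $G$. Clearly it has the required tags on $E$.

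Finally, let $\nu$ be one of the first $u$ nodes. If $\nu$ lies in a replaced subtree, its tag is unchanged by (i). Otherwise, its tag could change only at a child in $E'$, in which case $\nu$ has level at least $\beta+1$. That child keeps its value, by (i) if $\nu$ has level $\beta+1$ and by (ii) if its level is higher.
\end{proof}

We can now identify both $J^\alpha(G)$ and what is needed to compute its jump. Put
\[\Div(G)=\{(e,r)\mid \Phi_e(H\res r)(0)\text{ diverges}\}.\]

\begin{lemma}\label{lem:jump}
For generic $G\in Y$:
\begin{enumerate}[(a)]
\item\label{j:inv} $J^\alpha(G)\equiv_T N(G)$, and this real computes every element of $S$.
\item\label{j:next} If $y\geq_T J^\alpha(G)$ and $\Div(G)$ is c.e.\ in $y$, then $y\geq_T J^{\alpha+1}(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We index the entries of $N(G)$ by the addresses of the nodes, so that $N(G)$ computes the reals $H_\varepsilon(n)$ from the tags of the roots. For rich $G$ it therefore computes every element of $S$, including $z$.

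By effective transfinite recursion, $J^\gamma(G)$ uniformly computes the tags of the nodes of level at most $\gamma$. Indeed, one jump finds the point from which an eventually constant sequence is constant. So $N(G)\leq_T J^\alpha(G)$.

For the converse, we show by induction on $\beta\leq\alpha$ that each set $\{G\mid J^\beta(G)(m)=v\}$ differs from a $\beta$-open set by a meager set. This is clear for $\beta=0$ and at limits. Assume it for $\beta<\alpha$. Then $\{G\mid J^{\beta+1}(G)(m)=1\}$ differs from a $\beta$-open set $O$ by a meager set. The complement of $O$ differs from its interior by a nowhere dense set. That interior is $(\beta+1)$-open by Lemma~\ref{lem:retag}, which completes the induction.

For a finite assignment of tags $\tau$, let $[\tau]$ be the set of points that obey it. By Lemma~\ref{lem:reflect}, the set
\[c=\bigl\{(\tau,m,v)\bigm| J^\alpha(\cdot)(m)=v\text{ at generic points of }[\tau]\bigr\}\]
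is coded in $S$. For generic $G$, we find $J^\alpha(G)(m)$ by searching for $(\tau,m,v)\in c$ with $G\in[\tau]$. Hence $J^\alpha(G)\leq_T N(G)\oplus c\equiv_T N(G)$, proving \ref{j:inv}.

For \ref{j:next}, it suffices to enumerate the complement of $N(G)'$ from $y$. Each set $\{G'\mid e\in N(G')'\}$ is open. So, for generic $G$, we have $e\notin N(G)'$ if and only if this set misses $G+Y_u$ for some $u$.

Consider an assignment of tags to an initial segment of the nodes that extends the first $u$ tags of $G$. It is realized in $G+Y_u$ exactly when each value agrees with the tag of the parent, roots that store the same bit agree, and roots in columns below $u$ agree with $H\res u$. For if these conditions hold, we can choose the other columns' reals in the dense set $S$ and give each remaining subtree a constant value. The conditions are decidable from $z$ and $H\res u$.

Therefore, using the first $u$ tags of $G$, we can express ``the open set misses $G+Y_u$'' as a $\Pi^0_1$ statement about $H\res r$, where $r\geq u$ is large enough that $z$ occurs in $H\res r$. The true statements of this form are enumerated by $\Div(G)$.
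\end{proof}

\subsection{Continuity or the next jump}

The topology of $Y$ sees each real $H_\varepsilon(n)$ all at once, while a computation from $N(G)$ sees only finitely many of its bits. The dichotomy depends on whether $F$ notices this difference.

\begin{proof}[Proof of Theorem~\ref{thm:succ}]
Apply Lemma~\ref{lem:unif} to the frame of tagged trees, and fix a rich $G\in C$ that satisfies Lemma~\ref{lem:jump}. We show that $F(G)\leq_T J^\alpha(G)$ or $F(G)\geq_T J^{\alpha+1}(G)$. Since $z$ was arbitrarily large, one alternative holds cofinally, and Theorem~\ref{thm:cone} then gives the result.

\emph{Case 1. For every $m$ there is a finite assignment of tags $\tau$ with $G\in[\tau]$ such that $F(\cdot)(m)$ is constant on a comeager subset of $P\cap[\tau]$.}

Any such constant equals $F(G)(m)$, because $F\res C$ is continuous. By Lemma~\ref{lem:reflect}, the set of $(\tau,m,v)$ such that $F(\cdot)(m)=v$ at generic points of $P\cap[\tau]$ is coded by a real $c\in S$. So $F(G)\leq_T N(G)\oplus c\leq_T J^\alpha(G)$.

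\emph{Case 2. This fails for some $m$.}

Let $v=F(G)(m)$ and $u=u(G,m)$, so that $U=G+Y_u$ is certified for $(m,v)$. Choose $l_0$ such that each of the first $u$ nodes lies in a tree $(n,j,l)$ with $l<l_0$.

Any finitely many bits of the reals $H_\varepsilon(n)$ are determined by finitely many tags, and $Y_u$ has countably many cosets. So the case hypothesis gives, for every $i$, a coset $U_i\subseteq P$ of $Y_u$ such that:
\begin{itemize}
\item $U_i$ prescribes the same tags as $U$ for the first $u$ nodes;
\item for $\varepsilon<2$ and $n<u$, it prescribes the real $H_\varepsilon(n)+\delta^i_{\varepsilon,n}$, where $\delta^i_{\varepsilon,n}$ begins with $i+l_0$ zeros;
\item $F(\cdot)(m)\neq v$ on a nonmeager subset of $U_i$.
\end{itemize}
By Lemma~\ref{lem:cert}, no $U_i$ is certified for $(m,v)$. Since $U_i\subseteq P$, we have $\delta^i_{\varepsilon,n}=0$ for $n<k$.

By Lemma~\ref{lem:reflect} and elementarity, we may choose the whole sequence $(U_i)_i$ in $M$. Hence there are reals $D_{\varepsilon,n}\in S$ with
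\[D_{\varepsilon,n}(l^2+i)=\delta^i_{\varepsilon,n}(l)\qquad\text{for all }i\leq l.\]
By richness, fix distinct columns beyond $2u$ that hold the reals $D_{\varepsilon,n}$ on both sides of $G$, and two more columns $s,s'\geq 2u$ that hold the zero real on both sides.

Given $(e,r)$, we build a $k$-word $w_{e,r}$ out of computations, in four steps.
\begin{enumerate}
\item Write into column $s'$ of side $1$ a sparse copy of $H_0(0),\dots,H_0(r-1)$, placing the bit $H_0(i)(p)$ at position $(rp+i+1)^{s'+1}$. The first bound in \eqref{eq:use} permits this. The original $H\res r$ can now be recovered from side $1$ alone.
\item Write into column $s$ of side $0$ the real $\rho$ such that $\rho(l)=1$ if and only if $\Phi_e(H\res r)(0)$ halts within $l$ steps, with all its queries answered by the bits that \eqref{eq:term} makes available. As $j_l\to\infty$, we have $\rho=0$ if and only if $(e,r)\in\Div(G)$.
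\item Copy $\rho$ into column $s$ of side $1$.
\item For each $\varepsilon<2$ and $k\leq n<u$, add the following real to column $n$ of side $\varepsilon$. Its $l$th bit is $0$ if $l<l_0$ or if $\rho(i)=0$ for all $i\leq l$. Otherwise it is $D_{\varepsilon,n}(l^2+i)$, where $i$ is least with $\rho(i)=1$. The last two bounds in \eqref{eq:use} permit this.
\end{enumerate}
The word $w_{e,r}$ is computable from $(e,r)$ and the finitely many numbers that we have fixed.

The first three steps change only columns beyond $u$, so they stay inside $U$. The terms in the fourth step vanish identically on the trees $(n,j,l)$ with $l<l_0$, so they preserve the tags of the first $u$ nodes. The reals that they add are zero if $\rho=0$, and they are the $\delta^i_{\varepsilon,n}$ if the first $1$ of $\rho$ is at position $i$. Thus $w_{e,r}G\in U$ when $(e,r)\in\Div(G)$, and $w_{e,r}G$ lies in some $U_i$ otherwise. In other words,
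\[(e,r)\in\Div(G)\quad\text{if and only if}\quad w_{e,r}G+Y_u\text{ is certified for }(m,v).\]
By Lemma~\ref{lem:cert}, $\Div(G)$ is c.e.\ in $F(G)$. We assumed that $F(G)\geq_T J^\alpha(G)$, so Lemma~\ref{lem:jump}\ref{j:next} gives $F(G)\geq_T J^{\alpha+1}(G)$.
\end{proof}

\section{The Classification}\label{sec:class}

\begin{theorem}\label{thm:main}
Let $f$ be Borel and invariant. The following are equivalent.
\begin{enumerate}[(a)]
\item\label{m:list} $f$ is constant on a cone, or there is $\alpha<\omega_1$ such that $f(x)\equiv_T x^{(\alpha)}$ on a cone.
\item\label{m:triv} For a cofinal set of $x$ there is a real $c$ such that either $f(x\oplus g)\equiv_T c$ for comeager many $g$, or $f(x\oplus g)\equiv_T c\oplus g$ for comeager many $g$.
\item\label{m:stable} $f$ is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:classical}(b) shows that \ref{m:list} implies \ref{m:triv}.

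To derive \ref{m:stable} from \ref{m:triv}, we split the generic real in two, as is done for random reals in the proof of Theorem~\ref{thm:KH} in \cite{Liu}. Let $x$ and $c$ be as in \ref{m:triv}. By Kuratowski--Ulam, the following holds for generic $g$ and then generic $h$. In the first alternative, $f(x\oplus g\oplus h)\equiv_T c\equiv_T f(x\oplus g)$. In the second,
\[f(x\oplus g\oplus h)\equiv_T c\oplus g\oplus h\equiv_T f(x\oplus g)\oplus h.\]
Either way, $f$ is stable at $x\oplus g$. So the set of reals at which $f$ is stable is cofinal. It is closed under Turing equivalence, and it is Borel because category quantifiers preserve Borel sets. Hence it contains a cone.

Finally, assume \ref{m:stable} and suppose that $f$ is not constant on a cone. By Proposition~\ref{prop:classical}(a), there is a least $\beta<\omega_1$ for which $f(x)\geq_T x^{(\beta)}$ does not hold on any cone. Theorem~\ref{thm:part1} shows that $\beta\neq0$, and Proposition~\ref{prop:limit} shows that $\beta$ is not a limit. So $\beta=\alpha+1$, and Theorem~\ref{thm:succ} gives $f(x)\equiv_T x^{(\alpha)}$ on a cone.
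\end{proof}

\begin{corollary}
Conjecture~\ref{conj:borel} holds if and only if every Borel invariant function is stable.
\end{corollary}

The theorem also shows that a Borel counterexample to Part~1 would have to treat measure and category in opposite ways.

\begin{corollary}
Let $f$ be Borel and invariant. Suppose that $f$ is not constant on a cone and that $f(x)\geq_T x$ does not hold on a cone. Then, for every $x$ in some cone, $f(x\oplus r)\equiv_T f(x)$ for almost every $r$, while $\{g\mid f(x\oplus g)\equiv_T c\}$ is meager for every real $c$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:KH}. The set in the second claim is Borel and closed under finite changes, so it is meager or comeager. By Theorem~\ref{thm:main}, the reals $x$ for which it is comeager for some $c$ do not form a cofinal set.
\end{proof}

\section{Further Questions}

The main problem is whether stability is automatic. The proofs in \cite{Steifer,Liu} correct errors by majority vote, using an expansion property of Lebesgue measure, and we know of no substitute for this in the setting of category. It would already be interesting to dispense with one of the two reductions in the definition of stability.

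\begin{question}
Let $f$ be Borel and invariant. Suppose that for every $x$ in a cone, $f(x)\leq_T f(x\oplus g)$ for generic $g$. Must $f$ be stable?
\end{question}

Theorem~\ref{thm:part1} holds for all functions under $AD$, but the successor step relies on trees of countable rank. Going beyond the countable iterates of the jump appears to require other frames.

\begin{question}
Assume $AD$. Is every stable invariant function equivalent on a cone to a uniformly invariant function?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bard} V. Bard, \emph{Uniform Martin's conjecture, locally}, Proc. Amer. Math. Soc. 148 (2020). arXiv:1907.10766.

\bibitem{Friedman} H. Friedman, \emph{On the necessary use of abstract set theory}, Adv. Math. 41 (1981), 209--280.

\bibitem{Hjorth} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

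\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{KH} B. Kjos-Hanssen, \emph{Baire measurable functions and automorphisms of the truth-table degrees}, 2026. arXiv:2610.16059.

\bibitem{Lachlan} A. H. Lachlan, \emph{Uniform enumeration operations}, J. Symbolic Logic 40 (1975), 401--409.

\bibitem{Liu} L. Liu, \emph{Lebesgue measure version of Martin conjecture}, 2026. arXiv:2612.38576.

\bibitem{LS} P. Lutz and B. Siskind, \emph{Part 1 of Martin's Conjecture for order-preserving and measure-preserving functions}. arXiv:2305.19646.

\bibitem{MacIntyre} J. M. MacIntyre, \emph{Transfinite extensions of Friedberg's completeness criterion}, J. Symbolic Logic 42 (1977), 1--10.

\bibitem{MSS} A. Marks, T. A. Slaman and J. R. Steel, \emph{Martin's conjecture, arithmetic equivalence, and countable Borel equivalence relations}, in Ordinal Definability and Recursion Theory: The Cabal Seminar, Volume III, Cambridge Univ. Press, 2016. arXiv:1109.1875.

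\bibitem{Martin68} D. A. Martin, \emph{The axiom of determinateness and reduction principles in the analytical hierarchy}, Bull. Amer. Math. Soc. 74 (1968), 687--689.

\bibitem{Martin75} D. A. Martin, \emph{Borel determinacy}, Ann. of Math. (2) 102 (1975), 363--371.

\bibitem{Nakid} A. Nakid Cordero, \emph{Martin's Conjecture in the enumeration degrees}, 2025. arXiv:2510.19147.

\bibitem{OpenAI} OpenAI, \emph{Rigidity of the Turing degrees}, preprint, 2026. Available at \texttt{github.com/openai/math}.

\bibitem{SS} T. A. Slaman and J. R. Steel, \emph{Definable functions on degrees}, in Cabal Seminar 81--85, Lecture Notes in Math. 1333, Springer, 1988, 37--55.

\bibitem{Steel78} J. R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic 15 (1978), 55--74.

\bibitem{Steel82} J. R. Steel, \emph{A classification of jump operators}, J. Symbolic Logic 47 (1982), 347--358.

\bibitem{Steifer} T. Steifer, \emph{On the nonuniversality of Turing equivalence}, 2026. arXiv:2612.13960.

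\end{thebibliography}

\end{document}
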